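\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\numberwithin{equation}{section}
\renewcommand{\labelenumi}{{\rm(\roman{enumi})}}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\inv}{\mathsf{inv}}
\newcommand{\maj}{\mathsf{maj}}
\newcommand{\fmaj}{\mathsf{fmaj}}
\newcommand{\Dmaj}{\mathsf{Dmaj}}
\newcommand{\col}{\mathsf{col}}
\newcommand{\sort}{\mathsf{sort}}
\newcommand{\wt}[1]{\langle #1\rangle}

\title[A Short Proof of the Signed Mahonian Formulas]{A Short Proof of the Signed Mahonian Formulas on Parabolic Quotients of Colored Permutation Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Eu, Fu and Lo determined the distribution of the flag major index, weighted by a one-dimensional character, on parabolic quotients of the colored permutation group. We give a short, self-contained proof of their product formula. Under the standard encoding of colored permutations by integer sequences, the unrestricted terms of a sequence can be removed two at a time by exchanging neighbors, until at most one is left. No insertion lemma is needed. The same approach proves their two companion theorems and their formula for the group $G(r,r,n)$.
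\end{abstract}

\maketitle

\section{Introduction}
Write $[k]_q=1+q+\cdots+q^{k-1}$. The first \emph{signed Mahonian} identity is the formula of Gessel and Simion (see \cite[Corollary 2]{Wachs}),
\begin{equation}\label{eqn:GS}
\sum_{\sigma\in S_n}(-1)^{\inv(\sigma)}q^{\maj(\sigma)}=[1]_q[2]_{-q}\cdots[n]_{(-1)^{n-1}q}.
\end{equation}
With the flag major index of Adin and Roichman \cite{AR} in place of $\maj$, it was carried over to signed permutations by Adin, Gessel and Roichman \cite{AGR}, and to the colored permutation group $G_{r,n}=\ZZ_r\wr S_n$ by Biagioli and Caselli \cite{BC}.

Caselli considered parabolic quotients. For the permutations in which $n-k+1,\dots,n$ occur in increasing order, he found \cite[Corollary 3.4]{Caselli}
\begin{equation}\label{eqn:Caselli}
\sum_{\sigma}(-1)^{\inv(\sigma)}q^{\maj(\sigma)}=[k+1]_{(-1)^{nk+n+k}q}[k+2]_{(-1)^{k+1}q}\cdots[n]_{(-1)^{n-1}q}.
\end{equation}
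He also showed that, without signs, the flag major index has distribution $[(k+1)r]_q\cdots[nr]_q$ on a system of coset representatives of $G_{r,k}$ in $G_{r,n}$, and asked for a common generalization \cite[Corollary 5.6, Problem 5.9]{Caselli}. Eu, Fu, Hsu, Liao and Sun \cite{EFHLS} extended (\ref{eqn:Caselli}) to other subsequence restrictions, and Eu, Fu and Lo \cite{EFL} then solved Caselli's problem. Their proof, the only one we know of, rests on the insertion lemma of Han and Haglund--Loehr--Remmel (see \cite{HLR}) and on a signed version for the insertion of two letters, whose proof is taken over from \cite{EFHLS}.

The aim of this note is to prove the main theorem of \cite{EFL}, Theorem \ref{thm:main} below, directly from the definitions. We pass from permutations to integer sequences. There the flag major index is replaced by the sum of the terms, which is unaffected by rearrangement, so that all the cancellation comes from exchanging two adjacent terms. The other two main results of \cite{EFL}, Theorems \ref{thm:UV} and \ref{thm:H}, need one further lemma.

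Both tools have precedents. The passage to sequences is the colored form of Stanley's $P$-partitions \cite{Stanley}; see Bagno and Biagioli \cite{BB} and Chen, Gao and He \cite[Section 2]{CGH}. Caselli \cite[Section 5]{Caselli} used it for his unsigned formula, and for the trivial character our proof is essentially his. Cancellation in consecutive pairs goes back to Wachs \cite{Wachs}. Chen, Gao and He \cite[Section 4]{CGH} proved (\ref{eqn:GS}) by an involution on labeled partitions, built in several stages, whose fixed points correspond to sequences made of equal pairs; they extended it to type $B$. What we add is to read the sign on the sequence itself. The cancellation then becomes local, so it ignores the colors and works on either side of a subsequence restriction.

\section{Preliminaries and Main Results}

\subsection{The colored permutation groups}
A member of $G_{r,n}$ is written as a word $\pi=(\pi_1,\dots,\pi_n)=(\sigma_1^{z_1},\dots,\sigma_n^{z_n})$, where $|\pi|:=(\sigma_1,\dots,\sigma_n)\in S_n$ and the \emph{colors} $z_i$ lie in $\{0,\dots,r-1\}$. A letter with no superscript has color $0$. An index $i<n$ is a \emph{descent} of $\pi$ if $\pi_i>\pi_{i+1}$ in the order
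\[
1^{r-1}<\cdots<n^{r-1}<\cdots<1^1<\cdots<n^1<1<\cdots<n.
\]
Let $\maj(\pi)$ be the sum of the descents, $\col(\pi)$ the sum of the colors, and $\inv(|\pi|)$ the number of inversions of $|\pi|$. The \emph{flag major index} and the one-dimensional characters are
\[
\fmaj(\pi)=r\cdot\maj(\pi)+\col(\pi),\qquad \chi_{\epsilon,h}(\pi)=\epsilon^{\inv(|\pi|)}\zeta^{h\cdot\col(\pi)},
\]
where $\epsilon\in\{1,-1\}$, $0\le h\le r-1$ and $\zeta$ is a primitive $r$th root of unity. Throughout, we put
\[
x:=\zeta^hq,\qquad y:=x^r=q^r,\qquad (y)_n:=(1-y)(1-y^2)\cdots(1-y^n).
\]
Since $\fmaj(\pi)\equiv\col(\pi)\pmod r$, the signed Mahonian polynomial of a set $T\subseteq G_{r,n}$ is
\[
M(T):=\sum_{\pi\in T}\chi_{\epsilon,h}(\pi)q^{\fmaj(\pi)}=\sum_{\pi\in T}\epsilon^{\inv(|\pi|)}x^{\fmaj(\pi)},
\]
and we regard $x$ as the indeterminate. For $0\le m\le n$, let
\begin{equation}\label{eqn:P}
P_m:=\prod_{i=m+1}^n[ir]_{\epsilon^{i-1}x}=\prod_{i=m+1}^n\frac{1-y^i}{1-\epsilon^{i-1}x}.
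\end{equation}
The two products agree because $i(i-1)$ is even.

\subsection{Main results}
For $1\le a\le b\le n$, let $G_{r,n}(a:b)$ be the set of $\pi\in G_{r,n}$ in which the letters $a,a+1,\dots,b$ have color $0$ and occur in this order. For $r=1$ we write $S_n(a:b)$. The main theorem is the following.

\begin{thm}[{\cite[Theorem 2.2]{EFL}}]\label{thm:main}
Let $1\le k\le b\le n$ with $b\equiv n\pmod 2$. For every character $\chi_{\epsilon,h}$,
\[
M\big(G_{r,n}(b-k+1:b)\big)=
\begin{cases}
P_k&\text{if $n-k$ is even,}\\
[k+1]_{\epsilon y}\,[r]_x\,P_{k+1}&\text{if $n-k$ is odd.}
\end{cases}
\]
\end{thm}

The second theorem handles a restricted interval whose right end has the other parity.

\begin{thm}[{\cite[Theorem 2.3]{EFL}}]\label{thm:UV}
Let $\epsilon=-1$ and $1\le k<b\le n$ with $b\equiv n\pmod 2$. Put $U=G_{r,n}(b-k:b-1)$ and $V=G_{r,n}(b-k+1:b)$.
\begin{enumerate}
\item For odd $k$,
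\[
M(U)+M(V)=
\begin{cases}
2[k+1]_{-y}\,P_{k+1}&\text{if $n$ is even,}\\
2[k+1]_{-y}[k+2]_y[r]_x\,P_{k+2}&\text{if $n$ is odd.}
\end{cases}
\]
\item For even $k$, with $g=-x[r-1]_{(-1)^rx}[r]_{(-1)^{r-1}x}$,
\[
M(U\setminus V)+M(V\setminus U)=
\begin{cases}
2[k+1]_{-y}\big([r]_x-1\big)P_{k+1}&\text{if $n$ is odd,}\\
2g\,[k+1]_y[k+2]_{-y}\,P_{k+2}&\text{if $n$ is even.}
\end{cases}
\]
\end{enumerate}
\end{thm}

The third concerns the quotient by $S_k$, where the colors are unrestricted. Let
\[
H_{r,n}(a:b):=\{\pi\in G_{r,n}:|\pi|\in S_n(a:b)\},\qquad [m]_{\pm x}!:=\prod_{i=1}^m[i]_{(-1)^{i-1}x}.
\]

\begin{thm}[{\cite[Theorem 2.5]{EFL}}]\label{thm:H}
Let $\epsilon=-1$, $1\le k\le n-1$ and $k\le b\le n$. Then $M\big(H_{r,n}(b-k+1:b)\big)$ equals
\begin{enumerate}
\item $P_0/[k]_{\pm x}!$ if $k$ is odd;
\item $[k+1]_{(-1)^nx}\,P_0/[k+1]_{\pm x}!$ if $k$ and $n-b$ are even;
\item $\big(2-[k+1]_{(-1)^nx}\big)P_0/[k+1]_{\pm x}!$ if $k$ is even and $n-b$ is odd.
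\end{enumerate}
\end{thm}

Section 3 contains the whole proof of Theorem \ref{thm:main}. Theorems \ref{thm:UV} and \ref{thm:H} are proved in Sections 4 and 5. Section 6 treats the group $G(r,r,n)$, and Section 7 relates the lemmas to earlier work.

\section{Proof of Theorem \ref{thm:main}}
Let $\NN=\{0,1,2,\dots\}$. Give a sequence $f=(f_1,\dots,f_n)\in\NN^n$ the \emph{weight}
\[
\epsilon^{\#\{(i,j)\,:\,i<j,\ f_i<f_j\}}\,x^{f_1+\cdots+f_n}.
\]
For $X\subseteq\NN^n$, let $\wt{X}$ be the total weight of $X$, a formal power series in $x$. Juxtaposition of sets of sequences denotes concatenation, and $\NN^0$ consists of the empty sequence.

\subsection{Sorting Lemma}
Given $f\in\NN^n$, list its positions as $\sigma_1,\dots,\sigma_n$ so that $f_{\sigma_1}\ge\cdots\ge f_{\sigma_n}$, the positions of equal terms being listed in increasing order. Color $\sigma_i$ with the remainder of $f_{\sigma_i}$ modulo $r$, and call the result $\sort(f)\in G_{r,n}$. For instance, if $r=3$ then $\sort(4,6,3,3,8)=(5^2,2,1^1,3,4)$. By construction,
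\begin{equation}\label{eqn:order}
\text{for $i<j$, the letter $j$ precedes $i$ in $|\sort(f)|$ if and only if $f_i<f_j$.}
\end{equation}

\begin{lem}\label{lem:sort}
For every $T\subseteq G_{r,n}$, we have $M(T)=(y)_n\wt{\sort^{-1}(T)}$.
\end{lem}

\begin{proof}
We may assume that $T$ has a single member $\pi=(\sigma_1^{z_1},\dots,\sigma_n^{z_n})$. We have $\sort(f)=\pi$ exactly when $f_{\sigma_i}=r\lambda_i+z_i$ with $\lambda_1,\dots,\lambda_n\in\NN$ and, for each $i<n$,
\[
r\lambda_i+z_i\ge r\lambda_{i+1}+z_{i+1},\quad\text{strictly if }\sigma_i>\sigma_{i+1}.
\]
This condition holds if $\lambda_i>\lambda_{i+1}$, fails if $\lambda_i<\lambda_{i+1}$, and says that $\pi_i<\pi_{i+1}$ if $\lambda_i=\lambda_{i+1}$. So, with $\lambda_{n+1}=0$, the $n$ differences $d_i=\lambda_i-\lambda_{i+1}$ range independently over $d_i\ge1$ if $i$ is a descent of $\pi$, and over $d_i\ge0$ otherwise. By (\ref{eqn:order}), the weight of $f$ is $\epsilon^{\inv(|\pi|)}x^{\col(\pi)}y^{d_1+2d_2+\cdots+nd_n}$. Summing over the $d_i$ gives $\epsilon^{\inv(|\pi|)}x^{\col(\pi)}y^{\maj(\pi)}/(y)_n$, as required.
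\end{proof}

Let $D_k$ be the set of weakly decreasing sequences of $k$ nonnegative multiples of $r$. By (\ref{eqn:order}), $\sort(f)\in G_{r,n}(b-k+1:b)$ if and only if $(f_{b-k+1},\dots,f_b)\in D_k$. Hence, for all $1\le k\le b\le n$,
\begin{equation}\label{eqn:block}
M\big(G_{r,n}(b-k+1:b)\big)=(y)_n\wt{\NN^{b-k}D_k\NN^{n-b}}.
\end{equation}

\subsection{Cancellation Lemma}

\begin{lem}\label{lem:cancel}
For any $A\subseteq\NN^a$ and $C\subseteq\NN^c$,
\[
\wt{A\,\NN^2\,C}=\frac{\wt{AC}}{(1-x)(1-\epsilon x)}.
\]
\end{lem}

\begin{proof}
For $\epsilon=1$, each of the two free terms contributes a factor $1/(1-x)$. Let $\epsilon=-1$, and call these terms $s,t$. If $s\ne t$, exchanging them reverses the sign of the weight, so all such sequences cancel. If $s=t$, every other term forms an increasing pair with both or with neither, so deleting them divides the weight by $x^{2s}$. Now sum over $s\ge0$.
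\end{proof}

Two consecutive denominators in (\ref{eqn:P}) have product $(1-x)(1-\epsilon x)$. Repeated use of the lemma therefore gives
\begin{equation}\label{eqn:reduce}
(y)_n\wt{\NN^aX\NN^c}=P_m\cdot(y)_m\wt{X}
\end{equation}
whenever $X\subseteq\NN^m$, the integers $a,c\ge0$ are even, and $a+m+c=n$.

\subsection{Proof of Theorem \ref{thm:main}}
Choose $m\in\{k,k+1\}$ with $m\equiv n\pmod 2$. Then $b-m$ and $n-b$ are even and nonnegative. By (\ref{eqn:block}), and (\ref{eqn:reduce}) with $X=\NN^{m-k}D_k$,
\[
M\big(G_{r,n}(b-k+1:b)\big)=P_m\cdot M\big(G_{r,m}(m-k+1:m)\big).
\]
If $m=k$, the set on the right contains only the identity, and we get $P_k$. If $m=k+1$, it consists of the words obtained by placing $1^t$ after the first $j$ letters of $(2,\dots,k+1)$, where $0\le j\le k$ and $0\le t\le r-1$. Such a word $\pi$ has $\inv(|\pi|)=\maj(\pi)=j$ and $\col(\pi)=t$. Thus
\begin{equation}\label{eqn:one}
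M\big(G_{r,k+1}(2:k+1)\big)=\sum_{j=0}^k\sum_{t=0}^{r-1}(\epsilon y)^jx^t=[k+1]_{\epsilon y}[r]_x,
\end{equation}
and the theorem is proved.\qed

\section{Proof of Theorem \ref{thm:UV}}
In this section $\epsilon=-1$, so exchanging two unequal adjacent terms reverses the sign of the weight. Let $R=\{0,r,2r,\dots\}$ and $R'=\NN\setminus R$. The next lemma moves a free term across $D_k$.

\begin{lem}\label{lem:move}
For any $A\subseteq\NN^a$ and $k\ge1$,
\[
\wt{AD_k\NN}+\wt{A\NN D_k}=
\begin{cases}
2\wt{ARD_k}&\text{if $k$ is odd,}\\
2\wt{AR'D_k}+2\wt{AD_{k+1}}&\text{if $k$ is even.}
\end{cases}
\]
\end{lem}

\begin{proof}
A term in $R'$ differs from all $k$ terms of a member of $D_k$, so
\begin{equation}\label{eqn:colored}
\wt{AD_kR'}=(-1)^k\wt{AR'D_k}.
\end{equation}
Next consider the pairs $(\mu,j)$ with $\mu\in D_{k+1}$, $1\le j\le k$ and $\mu_j>\mu_{j+1}$. Moving $\mu_j$ to the right end of $\mu$ is a bijection from these pairs onto $D_kR\setminus D_{k+1}$. Moving $\mu_{j+1}$ to the left end is a bijection onto $RD_k\setminus D_{k+1}$. In both cases $\mu$ is recovered as the decreasing rearrangement, and $j$ from the value of the moved term. The first move passes $k+1-j$ smaller terms and the second passes $j$ larger terms. Hence
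\begin{equation}\label{eqn:plain}
\wt{AD_kR}-\wt{AD_{k+1}}=(-1)^{k+1}\big(\wt{ARD_k}-\wt{AD_{k+1}}\big).
\end{equation}
Add (\ref{eqn:colored}), (\ref{eqn:plain}) and $\wt{A\NN D_k}=\wt{ARD_k}+\wt{AR'D_k}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:UV}]
Let $L$ be the left side of the identity to be proved. For even $k$ the two restricted intervals overlap, so $U\cap V=G_{r,n}(b-k:b)$ and $L=M(U)+M(V)-2M(G_{r,n}(b-k:b))$. Choose $m\in\{k+1,k+2\}$ with $m\equiv n\pmod 2$, and let $A=\NN^{m-k-1}$. Applying (\ref{eqn:block}), then (\ref{eqn:reduce}) with $a=b-m$ and $c=n-b$, and then Lemma \ref{lem:move}, we obtain
\begin{equation}\label{eqn:L}
L=2P_m\cdot
\begin{cases}
(y)_m\wt{ARD_k}&\text{if $k$ is odd,}\\
(y)_m\wt{AR'D_k}&\text{if $k$ is even.}
\end{cases}
\end{equation}
Rounding a number down to a multiple of $r$ does not affect whether it is less than a given multiple of $r$. Therefore
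\begin{equation}\label{eqn:round}
\wt{\NN X}=[r]_x\wt{RX}\qquad\text{for every }X\subseteq R^\ell.
\end{equation}

Case 1. $n-k$ is odd, so $m=k+1$ and $A=\NN^0$. By (\ref{eqn:block}) and (\ref{eqn:one}), $(y)_m\wt{\NN D_k}=[k+1]_{-y}[r]_x$. Using (\ref{eqn:round}) and subtracting, we get
\[
(y)_m\wt{RD_k}=[k+1]_{-y},\qquad (y)_m\wt{R'D_k}=[k+1]_{-y}\big([r]_x-1\big).
\]

Case 2. $n-k$ is even, so $m=k+2$ and $A=\NN$. Put
\[
E:=\frac{(1-y^{k+1})(1-y^{k+2})}{1-y^2}=[k+1]_{(-1)^ky}[k+2]_{(-1)^{k+1}y}.
\]
By (\ref{eqn:block}) with $n=k$, $\wt{D_k}=1/(y)_k$. Lemma \ref{lem:cancel} gives $\wt{\NN^2D_k}=\wt{D_k}/(1-x^2)$, and the same exchange with $s,t\in R$ gives $\wt{R^2D_k}=\wt{D_k}/(1-y^2)$. So $(y)_m\wt{\NN^2D_k}=[r]_{x^2}E$ and $(y)_m\wt{R^2D_k}=E$. Using (\ref{eqn:round}) and subtracting, we get
\[
(y)_m\wt{\NN RD_k}=[r]_xE,\qquad (y)_m\wt{\NN R'D_k}=\big([r]_{x^2}-[r]_x\big)E,
\]
where $[r]_{x^2}-[r]_x=-x(1-x^{r-1})(1-x^r)/(1-x^2)=g$.

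Substituting these four values in (\ref{eqn:L}) gives the four formulas of the theorem.
\end{proof}

\section{Proof of Theorem \ref{thm:H}}
The permutation $|\sort(f)|$ does not depend on $r$. Comparing Lemma \ref{lem:sort} for $r$ colors and for one color, we find that for every $W\subseteq S_n$ and either value of $\epsilon$,
\begin{equation}\label{eqn:fiber}
M\big(\{\pi\in G_{r,n}:|\pi|\in W\}\big)=\frac{(y)_n}{(x)_n}\sum_{w\in W}\epsilon^{\inv(w)}x^{\maj(w)}.
\end{equation}
Since $(y)_n/(x)_n=[r]_x[r]_{x^2}\cdots[r]_{x^n}$, this recovers \cite[Theorem 5.1]{EFL}.

\begin{proof}[Proof of Theorem \ref{thm:H}]
Let $s(k,b)$ be the sum on the right of (\ref{eqn:fiber}) for $\epsilon=-1$ and $W=S_n(b-k+1:b)$. Let $p_m=[n]_{\pm x}!/[m]_{\pm x}!$, which is $P_m$ for $r=1$. By (\ref{eqn:P}), $p_m\cdot(y)_n/(x)_n=P_0/[m]_{\pm x}!$. So it suffices to show that in the cases (i), (ii), (iii), $s(k,b)$ equals respectively
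\[
p_k,\qquad [k+1]_{(-1)^nx}\,p_{k+1},\qquad \big(2-[k+1]_{(-1)^nx}\big)p_{k+1}.
\]
Note that $p_m=[m+1]_{(-1)^mx}\,p_{m+1}$ for $m<n$.

Case 1. $n-b$ is even. By Theorem \ref{thm:main} with $r=1$, $s(k,b)$ is $p_k$ if $n-k$ is even and $[k+1]_{-x}\,p_{k+1}$ otherwise. This is the first value for odd $k$ (including $k=n$), and the second for even $k$.

Case 2. $n-b$ is odd. Apply Theorem \ref{thm:UV} with $r=1$ and with $b+1$ in place of $b$. Its right side is $2p_k$ for odd $k$ and $0$ for even $k$. Hence
\[
s(k,b)+s(k,b+1)=
\begin{cases}
2p_k&\text{if $k$ is odd,}\\
2s(k+1,b+1)&\text{if $k$ is even.}
\end{cases}
\]
Case 1 gives $s(k,b+1)$, and for even $k$ it gives $s(k+1,b+1)=p_{k+1}$. We obtain the first value for odd $k$ and the third for even $k$.
\end{proof}

\section{A Byproduct}
Let $G(r,r,n)$ be the subgroup of those $\pi\in G_{r,n}$ with $\col(\pi)\equiv0\pmod r$, and put $\Dmaj(\pi)=\fmaj(\pi_1,\dots,\pi_{n-1},\sigma_n^0)$. The sorting map also explains the following result, whose second formula for $r=2$ is due to Biagioli \cite{Biagioli}.

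\begin{thm}[{\cite[Theorem 6.1]{EFL}}]
For $\epsilon\in\{1,-1\}$ and $w\in S_n$,
\begin{align*}
\sum_{\pi\in G(r,r,n),\ |\pi|=w}q^{\Dmaj(\pi)}&=q^{\maj(w)}[r]_q[r]_{q^2}\cdots[r]_{q^{n-1}},\\
\sum_{\pi\in G(r,r,n)}\epsilon^{\inv(|\pi|)}q^{\Dmaj(\pi)}&=[n]_{\epsilon^{n-1}q}\prod_{i=1}^{n-1}[ir]_{\epsilon^{i-1}q}.
\end{align*}
\end{thm}

\begin{proof}
Resetting the last color to $0$ shows that the first sum is $M(T)$ for the trivial character, where $T=\{\pi\in G_{r,n}:|\pi|=w,\ z_n=0\}$. The set $\sort^{-1}(T)$ consists of the $f$ with $|\sort(f)|=w$ whose least term is divisible by $r$. Adding a constant $t\in\{0,\dots,r-1\}$ to all terms produces every $f$ with $|\sort(f)|=w$ exactly once. By Lemma \ref{lem:sort} and (\ref{eqn:fiber}),
\[
[r]_{q^n}M(T)=q^{\maj(w)}[r]_q[r]_{q^2}\cdots[r]_{q^n},
\]
which is the first formula. For the second, multiply by $\epsilon^{\inv(w)}$ and sum over $w$. Theorem \ref{thm:main} with $r=k=1$ and $b=n$ gives $\sum_w\epsilon^{\inv(w)}q^{\maj(w)}=\prod_{i=1}^n[i]_{\epsilon^{i-1}q}$, and $[i]_{\epsilon^{i-1}q}[r]_{q^i}=[ir]_{\epsilon^{i-1}q}$.
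\end{proof}

\section{Two Remarks}
In the proof of Theorem \ref{thm:main}, Lemma \ref{lem:cancel} does the work of the two insertion theorems and the shifting argument of \cite[Theorems 3.2 and 3.5, Corollary 3.7]{EFL}. Those results depend on knowing how the major index changes with the place of insertion, a question that does not arise for sequences. The one computation common to both proofs is the direct count (\ref{eqn:one}), which for $\epsilon=-1$ is \cite[Lemma 3.6]{EFL}.

Lemma \ref{lem:move} is the counterpart for sequences of the bijection in \cite[Proposition 4.1]{EFL}. Its form was suggested by the odd symmetric functions of Ellis and Khovanov \cite{EK}. If $u_iu_j=-u_ju_i$ for $i\ne j$, then the sign in the weight of $f$ for $\epsilon=-1$ is the sign acquired in sorting $u_{f_1}\cdots u_{f_n}$ by decreasing subscripts. Up to sign conventions, $D_k$ corresponds to the odd complete symmetric function $h_k$ in $u_0,u_r,u_{2r},\dots$. Identity (\ref{eqn:plain}) then corresponds to the known relations $h_kh_1=h_1h_k$ for odd $k$ and $h_kh_1+h_1h_k=2h_{k+1}$ for even $k$; see also \cite[Lemma 2.9]{EKL}.

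\begin{thebibliography}{99}

\bibitem{AGR} R.~M. Adin, I.~M. Gessel, Y. Roichman, Signed Mahonians, J. Combin. Theory Ser. A 109 (2005), 25--43.

\bibitem{AR} R.~M. Adin, Y. Roichman, The flag major index and group actions on polynomial rings, European J. Combin. 22 (2001), 431--446.

\bibitem{BB} E. Bagno, R. Biagioli, Colored-descent representations of complex reflection groups $G(r,p,n)$, Israel J. Math. 160 (2007); arXiv:math/0503238.

\bibitem{Biagioli} R. Biagioli, Signed Mahonian polynomials for classical Weyl groups, European J. Combin. 27 (2006), 207--217.

\bibitem{BC} R. Biagioli, F. Caselli, Weighted enumerations on projective reflection groups, Adv. in Appl. Math. 48 (2012), 249--268.

\bibitem{Caselli} F. Caselli, Signed Mahonians on some trees and parabolic quotients, J. Combin. Theory Ser. A 119 (2012); arXiv:1103.4807.

\bibitem{CGH} W.~Y.~C. Chen, H.~Y. Gao, J. He, Labeled partitions with colored permutations, Discrete Math. 309 (2009); arXiv:0810.3388.

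\bibitem{EK} A.~P. Ellis, M. Khovanov, The Hopf algebra of odd symmetric functions, Adv. Math. 231 (2012); arXiv:1107.5610.

\bibitem{EKL} A.~P. Ellis, M. Khovanov, A.~D. Lauda, The odd nilHecke algebra and its diagrammatics, arXiv:1111.1320.

\bibitem{EFHLS} S.-P. Eu, T.-S. Fu, H.-C. Hsu, H.-C. Liao, W.-L. Sun, Signed Mahonian identities on permutations with subsequence restrictions, J. Combin. Theory Ser. A 170 (2020); extended abstract in S\'em. Lothar. Combin. 82B (2019), Article 21.

\bibitem{EFL} S.-P. Eu, T.-S. Fu, Y.-H. Lo, Signed Mahonian on parabolic quotients of colored permutation groups, arXiv:2008.02721.

\bibitem{HLR} J. Haglund, N. Loehr, J.~B. Remmel, Statistics on wreath products, perfect matchings, and signed words, European J. Combin. 26 (2005), 835--868.

\bibitem{Stanley} R.~P. Stanley, Ordered structures and partitions, Mem. Amer. Math. Soc. 119 (1972).

\bibitem{Wachs} M.~L. Wachs, An involution for signed Eulerian numbers, Discrete Math. 99 (1992), 59--62.

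\end{thebibliography}

\end{document}
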